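# Steady-state diffusion approximations without a Lyapunov function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the stationary distribution of a diffusion-scaled Markov chain with that of its diffusion model. The known $\mathcal O(1/\sqrt n)$ bound on the gap requires a uniform Lyapunov function for the diffusion. We prove the same bound with no Lyapunov function and no assumption on the speed of mixing. It is enough that the stationary distributions have light tails, and we determine how light they must be.

In one dimension a third moment suffices, and no lower moment does. In higher dimensions a stretched exponential moment suffices, whereas bounded moments of all orders do not. For concave $\varphi$, a bound on the moment of $e^{\lambda\varphi(|x|)}$ for some $\lambda>0$ guarantees the rate if and only if $\varphi(\sqrt{\varphi(r)})/\log r\to\infty$. The proof replaces pointwise gradient bounds for the Poisson equation by averaged ones, which follow from stationarity.

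## 1. Introduction

Diffusions are common proxies for the steady state of large Markovian systems, such as queues with many servers. This paper asks what must be assumed for the error of such a proxy to be of order $1/\sqrt n$, where $n$ is the scale of the system.

Let $\nu^n$ be the stationary distribution of a centered and scaled continuous-time Markov chain (CTMC) in $\mathbb R^d$. Its diffusion model (DM) has the drift of the chain and a constant diffusion coefficient. Write $\mathcal A^n$ for the generator of the DM and $\pi^n$ for its stationary distribution. The main theorem of Gurvich [15, Theorem 3.2] states that
$$\nu^n(f)-\pi^n(f)=\mathcal O(1/\sqrt n)$$
for locally Lipschitz $f$ whose size and slope are at most $V$. It has two hypotheses. One is a uniform bound on $\nu^n(V(1+|x|)^4)$. The other is the uniform Lyapunov condition
$$\mathcal A^nV\le-\delta V+K_0\mathbb 1_{B(0,K_0)},\tag{UL}$$
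which makes the DMs exponentially ergodic, uniformly in $n$. As noted in [15], the function $V$ has to be found separately for each model and need not exist.

We show that (UL) can be removed, at the price of a tail bound. Informally, if
$$\sup_n\,(\nu^n+\pi^n)\big(e^{|x|^\alpha}\big)<\infty\quad\text{for some }\alpha>0,$$
then the gap is $\mathcal O(1/\sqrt n)$, however slowly the processes mix. If the diffusion does not depend on $n$, the bound is needed only for the chains. The exact requirement on a moment of $e^{\varphi(|x|)}$, for $d\ge2$, is
$$\lim_{r\to\infty}\frac{\varphi\big(\sqrt{\varphi(r)}\big)}{\log r}=\infty.\tag{T}$$
Whenever (T) fails there is a counterexample, with $\varphi$ replaced by a positive multiple. For $d=1$ the exact requirement among power moments is the third.

Here is the idea. Let $\mathcal L^n$ be the generator of the chain, let $\pi^n(f)=0$, and solve the Poisson equation $\mathcal A^nu=-f$. Then
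$$\nu^n(f)=\nu^n(\mathcal L^nu-\mathcal A^nu),$$
which is $1/\sqrt n$ times an average of derivatives of $u$. A Lyapunov function serves to bound these derivatives pointwise. Without one, they can be as large as $e^{C\rho^2}$ when $f$ is supported in a ball of radius $\rho$. However, stationarity applied to convex functions of $u$ gives, for small balls $B$ and up to lower-order terms,
$$\nu^n(B)\,\operatorname{osc}_Bu\lesssim\nu^n(|\mathcal L^nu|).$$
In other words, $u$ can be steep only where the chain is rarely found. The region $|x|\le R$ therefore contributes only a power of $R$. The rest is negligible once $\varphi(R)$ is a large multiple of $\rho^2$. Condition (T) says that the mass $e^{-\varphi(\rho)}$ at distance $\rho$ pays for this power of $R$.

The comparison of generators through a Poisson equation is taken from [15] and from its formulation as Stein's method by Braverman and Dai [5]. The later multidimensional bounds that we know of also use quantitative stability of the dynamics:

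- Braverman and Dai [5] use a Lyapunov function.
- Gorham et al. [14] use a rate of decay in Wasserstein distance.
- Fang, Shao and Xu [10] use a dissipative drift, and lose a logarithm.
- Barbour, Luczak and Xia [3] use a linearly stable equilibrium.

In one dimension the Poisson equation can be solved explicitly, and sharp results are available for queues with monotone drift [6].

Two ideas come from other areas. The stationary distribution of a finite chain is stable under small relative changes of its transition probabilities, regardless of the mixing time; see O'Cinneide [19] and Thiede, Van Koten and Weare [21]. Our key estimate is a counterpart of that fact. Its proof adapts the truncation argument of Boccardo and Gallouët [4] for elliptic equations with integrable data.

*Notation.* We write $\langle x\rangle=1+|x|$. The open ball with center $x$ and radius $r$ is $B(x,r)$, and $kB$ is the ball concentric with $B$ and $k$ times as large. The oscillation of $g$ on a set $A$ is $\operatorname{osc}_Ag$. We write $\nu(g;A)$ for $\int_Ag\,d\nu$. The positive constants $c,C$ may change from line to line and never depend on $n$ or on the test function.

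## 2. The sequence of chains

Let $X^n$ be a CTMC on a countable subset of $\mathbb R^d$, and let $\widehat X^n=(X^n-\bar x^n)/\sqrt n$ for some centering $\bar x^n$. Denote the state space of $\widehat X^n$ by $E^n$ and its transition rates by $q^n(x,y)$. For $x\in E^n$ put
$$\mathcal L^ng(x)=\sum_yq^n(x,y)\big(g(y)-g(x)\big),$$
$$\widehat F^n(x)=\sum_yq^n(x,y)(y-x),\qquad \bar a^n(x)=\sum_yq^n(x,y)(y-x)(y-x)^T.$$

**Assumption 2.1.** Each $\widehat X^n$ is nonexplosive, irreducible and positive recurrent, with stationary distribution $\nu^n$. There are a constant $K$, functions $b^n:\mathbb R^d\to\mathbb R^d$ and symmetric matrices $\Sigma^n$ such that, for all $n$:

1. the jumps of $\widehat X^n$ have length at most $K/\sqrt n$;
2. $b^n$ is $K$-Lipschitz, $|b^n(0)|\le K$, and $K^{-1}I\le\Sigma^n\le KI$;
3. for $x\in E^n$,
$$|\widehat F^n(x)-b^n(x)|\le\frac{K\langle x\rangle^2}{\sqrt n},\qquad|\bar a^n(x)-\Sigma^n|\le\frac{K\langle x\rangle}{\sqrt n}.$$

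This assumption is in force throughout. The chains of [15, Assumption 2.1] satisfy it, with $b^n$ the Lipschitz extension of $\widehat F^n$ and $\Sigma^n=\bar a^n(0)$. The discrepancy allowed in the drift lets us also take $b^n$ to be the drift of a diffusion limit. Unlike [15], we do not require the drift to have a unique zero.

## 3. The diffusion model and the main results

The DM is the solution of
$$dY^n(t)=b^n(Y^n(t))\,dt+\sqrt{\Sigma^n}\,d\mathbf B(t),\tag{DM}$$
where $\mathbf B$ is a standard Brownian motion. Its generator is $\mathcal A^n=b^n\cdot D+\frac12\operatorname{tr}(\Sigma^nD^2)$. The DM is nondegenerate, so it has at most one stationary distribution $\pi^n$. If $\pi^n$ exists, it has full support and the DM is recurrent [16, Chapter 4].

A *weight* is a Borel function $W\ge1$ such that $W(x+y)\le CW(x)$ whenever $|y|\le1$. Let $\mathcal F_W$ be the set of locally Lipschitz $f$ with $|f|+|Df|\le W$ almost everywhere, and put
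$$d_W(\nu,\pi)=\sup_{f\in\mathcal F_W}|\nu(f)-\pi(f)|.$$
We set $d_W(\nu,\pi)=\infty$ unless $W$ is integrable under both measures. The test functions of [15] belong to $\mathcal F_V$. For $W=\langle x\rangle$, the distance $d_W$ dominates the Wasserstein distance.

A *tail function* is a continuous, concave, increasing and unbounded $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. It is subadditive and satisfies
$$\varphi(sr)\le\max(1,s)\,\varphi(r),\qquad\varphi(r)\le\varphi(1)(1+r).$$
Hence (T) is unchanged when $\varphi$ is multiplied by a positive constant, and (T) implies $\varphi(r)/\log r\to\infty$. Condition (T) holds for $\varphi(r)=r^\alpha$ with $0<\alpha\le1$, and even for $\varphi(r)\sim\exp((\log r)^\gamma)$ with $0<\gamma<1$. It fails when $\varphi(r)$ grows like a power of $\log r$.

**Theorem 3.1 (Light tails suffice).** *Let $W$ be a weight and $\varphi$ a tail function satisfying (T). Suppose that*
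$$\sup_n\nu^n\big(We^{\varphi(|x|)}\big)<\infty,\tag{1}$$
*and that each DM has a stationary distribution $\pi^n$. Then there are $c,C>0$ such that, with $\rho_n=c\,\varphi(n^{1/(4d+2)})^{1/2}$,*
$$d_W(\nu^n,\pi^n)\le\frac C{\sqrt n}+C\,\pi^n\big(W;|x|>\rho_n\big).\tag{2}$$
*In particular, $d_W(\nu^n,\pi^n)=\mathcal O(1/\sqrt n)$ if (1) also holds for $\pi^n$.*

**Remark 3.1 (On the two terms).** Neither term in (2) can be dropped. For the $M/M/\infty$ queue with offered load $n$, the third moment is $1/\sqrt n$ under $\nu^n$ and $0$ under $\pi^n$. For the second term, (1) and (T) give $\nu^n(W;|x|>\rho_n)=\mathcal O(1/\sqrt n)$. Testing against a smoothed version of $W$, cut off inside $B(0,\rho_n)$, then shows that
$$\pi^n(W;|x|>2\rho_n)\le Cd_W(\nu^n,\pi^n)+C/\sqrt n.$$
So under (1), the only obstruction to the rate is mass that the DM places far from the chain.

**Theorem 3.2 (One dimension).** *Let $d=1$. Theorem 3.1 holds with $e^{\varphi(|x|)}$ replaced by $\langle x\rangle^3$ and with $\rho_n=cn^{1/6}$.*

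When the diffusion is fixed, nothing has to be assumed about its stability.

**Corollary 3.3 (Interchange of limits, with a rate).** *Suppose that $b^n$ and $\Sigma^n$ do not depend on $n$, and that the $\nu^n$ satisfy the moment bound of Theorem 3.1 or of Theorem 3.2. Then the diffusion has a stationary distribution $\pi$, and $d_W(\nu^n,\pi)=\mathcal O(1/\sqrt n)$.*

A Lyapunov function, when one is available, can replace the tail bound. It need not be of exponential type.

**Theorem 3.4 (Lyapunov functions of any rate).** *Let $W\le V$ be weights, with $V\in\mathcal C^2(\mathbb R^d)$. Suppose that, for some $K_0\ge1$ and all $n$,*
$$\mathcal A^nV\le-W+K_0\mathbb 1_{B(0,K_0)}.\tag{3}$$
*Then $\pi^n$ exists and $d_W(\nu^n,\pi^n)\le Cn^{-1/2}\,\nu^n(\langle x\rangle^3V)$.*

The case in which $W$ is proportional to $V$ contains [15, Theorem 3.2], with the exponent 4 lowered to 3.

**Remark 3.2 (On third derivatives).** The proof in [15] bounds the Lipschitz constant of $D^2u$ by an interior Schauder estimate with Hölder exponent one. That estimate fails for $d\ge2$. An example of Raič [20], analyzed in [11, Section 2], gives a Lipschitz $f$ for which the solution of the Ornstein–Uhlenbeck Poisson equation has a Hessian that is not Lipschitz. We avoid this step by combining an $L^p$ bound on $D^3u$ with a density bound for $\nu^n$ at the scale of a single jump. No logarithm is lost.

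Our last result shows that the moment conditions are sharp.

**Theorem 3.5 (Sharpness).** *Let $M$ be one of the following functions.*

*(a) For $d\ge2$: $M(x)=e^{\lambda\varphi(|x|)}$, where $\varphi$ is a tail function with*
$$A:=\liminf_{r\to\infty}\frac{\varphi(\sqrt{\varphi(r)})}{\log r}<\infty,$$
*and $\lambda>0$ is sufficiently small. If $A=0$, any $\lambda>0$ is allowed.*

*(b) For $d=1$: $M(x)=\langle x\rangle^s$, where $0<s<3$.*

*Then there are nearest-neighbor chains on $\mathbb Z^d$ satisfying Assumption 2.1, with $b^n=\widehat F^n$ on $E^n$ and $\Sigma^n=\bar a^n(0)=2I$, such that $\sup_n(\nu^n+\pi^n)(M)<\infty$ and*
$$\limsup_{n\to\infty}\sqrt n\,|\nu^n(f)-\pi^n(f)|=\infty$$
*for some bounded Lipschitz $f$. If $d\ge3$, each $b^n$ vanishes only at the origin.*

Taking $\varphi(r)\sim(\log r)^2$ shows that, for $d\ge2$, uniformly bounded moments of all orders cannot replace (UL).

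Theorems 3.1, 3.2 and 3.4 and Corollary 3.3 are proved in Section 5. Theorem 3.5 is proved in Section 7.

## 4. The Poisson equation

In this section and the next we fix $n$ and drop it from the notation. The change of variables $x\mapsto\sqrt2\,\Sigma^{-1/2}x$ distorts distances by a bounded factor. It therefore changes only constants and replaces $\varphi$ by a multiple of itself. We may thus assume that $\mathcal A=\Delta+b\cdot D$. With $\varepsilon$ a suitable constant multiple of $1/\sqrt n$, the jumps have length at most $\varepsilon$, and on the state space
$$|\widehat F-b|\le\varepsilon\langle x\rangle^2,\qquad|\bar a-2I|\le\varepsilon\langle x\rangle.\tag{4}$$

**Lemma 4.1.** *Suppose that $\pi$ exists. Let $f$ be Lipschitz and supported in $\overline B(0,\rho)$, where $\rho\ge1$, and let $\pi(f)=0$. Then $\mathcal Au=-f$ has a bounded solution $u\in\mathcal C^2(\mathbb R^d)$ with the following properties.*

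*(a) $\operatorname{osc}_{\mathbb R^d}u\le e^{C\rho^2}\sup|f|$.*

*(b) If $d=1$, then $u$ is constant on $(-\infty,-\rho]$ and on $[\rho,\infty)$.*

*(c) If (3) holds and $|f|\le W$, then $|u-u(0)|\le CV$, with $C$ independent of $\rho$.*

*Proof.* Let $P_t$ be the semigroup of the DM. We begin with a coupling by change of measure, as in [2]. Start $Y$ at $x$ and put $Y'(t)=Y(t)+(1-t)(x'-x)$ for $t\le1$. Then $Y'(0)=x'$ and $Y'(1)=Y(1)$. Moreover, $Y'$ solves (DM) with an additional drift bounded by $C|x-x'|$. By Girsanov's theorem, the relative entropy of $P_1(x,\cdot)$ with respect to $P_1(x',\cdot)$ is at most $C|x-x'|^2$.

Two laws with relative entropy $h$ have total variation distance at most $1-\frac12e^{-h}$ [7]. Hence, for bounded $g$ and $x,x'\in\overline B(0,\rho)$,
$$P_1g(x)-P_1g(x')\le\big(1-\tfrac12e^{-C\rho^2}\big)\operatorname{osc}_{\mathbb R^d}g.\tag{5}$$

For $\alpha>0$ let $u_\alpha=\int_0^\infty e^{-\alpha t}P_tf\,dt$. This is a bounded $\mathcal C^2$ solution of $\alpha u_\alpha-\mathcal Au_\alpha=f$, and $\pi(u_\alpha)=0$. If $\tau$ is the hitting time of $\overline B(0,\rho)$, then
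$$u_\alpha(x)=\mathbb E_x[e^{-\alpha\tau}u_\alpha(Y(\tau))].$$
If $u_\alpha$ had a strict sign on the ball, it would have that sign everywhere, contradicting $\pi(u_\alpha)=0$. So $u_\alpha$ vanishes somewhere in the ball. The last display then shows that its range on $\mathbb R^d$ equals its range on the ball.

Now write $u_\alpha=\int_0^1e^{-\alpha t}P_tf\,dt+e^{-\alpha}P_1u_\alpha$ and apply (5). This gives
$$\sup|u_\alpha|\le\operatorname{osc}u_\alpha\le4e^{C\rho^2}\sup|f|.$$
By interior elliptic estimates, $u_\alpha$ converges locally in $\mathcal C^2$ along a sequence $\alpha\downarrow0$. The limit $u$ solves $\mathcal Au=-f$ and satisfies (a). Recurrence and Itô's formula give $u(x)=\mathbb E_xu(Y(\tau))$, which implies (b).

For (c), let $\tau$ be the hitting time of $\mathcal K=\overline B(0,K_0)$, and put $v(x)=\mathbb E_xu(Y(\tau))$. Itô's formula and (3) give
$$|u-v|\le\mathbb E_x\int_0^\tau W(Y(t))\,dt\le V,\qquad\int_0^1P_tW\,dt+P_1V\le V+K_0.$$
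Also $\operatorname{osc}_{\mathbb R^d}v\le\operatorname{osc}_{\mathcal K}u$. Write $u=\int_0^1P_tf\,dt+P_1(u-v)+P_1v$ and apply (5) to $v$, with $\rho=K_0$. We obtain
$$\operatorname{osc}_{\mathcal K}u\le2\big(\sup_{\mathcal K}V+K_0\big)+(1-c)\operatorname{osc}_{\mathcal K}u.$$
Thus $\operatorname{osc}_{\mathcal K}u\le C$, and (c) follows. ∎

Near a point $y$ we work at the scale
$$r=r(y)=\frac1{100\langle y\rangle},$$
in the *local coordinate* $\xi=(x-y)/r$. A tilde marks an object expressed in this coordinate, with generators multiplied by $r^2$. Thus $\tilde{\mathcal A}=\Delta+\tilde b\cdot D$, where $\tilde b(\xi)=rb(y+r\xi)$. On $B(0,14)$, both $\tilde b$ and its Lipschitz constant are bounded uniformly in $y$.

**Lemma 4.2.** *Let $u\in\mathcal C^2$ solve $\mathcal Au=-f$, with $f$ locally Lipschitz, and put*
$$H(y)=\operatorname{osc}_{B(y,4r)}u+r^2\operatorname*{ess\,sup}_{B(y,4r)}\big(|f|+|Df|\big).$$
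*Then*
$$\sup_{B(0,2)}\big(|D\tilde u|+|D^2\tilde u|\big)+\|D^3\tilde u\|_{L^{2d}(B(0,2))}\le CH(y).$$

*Proof.* We have $\Delta\tilde u+\tilde b\cdot D\tilde u=-r^2\tilde f$ on $B(0,4)$. The interior $L^p$ estimate [13, Theorem 9.11] bounds the $W^{2,p}$ norm of a solution on a smaller ball by the $L^p$ norms of the solution and of the right-hand side. Apply it with $p=2d$, first to $\tilde u-\tilde u(0)$ and then to its difference quotients. The second application is legitimate because $\tilde b$ and $\tilde f$ are Lipschitz. This bounds $\tilde u-\tilde u(0)$ in $W^{3,2d}(B(0,2))$, which embeds in $\mathcal C^2(\overline B(0,2))$. ∎

## 5. Proofs of the approximation theorems

In local coordinates the jumps have length at most $\delta=\varepsilon/r(y)$. If $\delta\le1$, then (4) gives $|\bar a-2I|\le\delta$ at states with $|\xi|<14$. At these states, Taylor's formula gives for $g\in\mathcal C^2$
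$$|\tilde{\mathcal L}g-\tilde{\mathcal A}g|(\xi)\le C\delta\big(|Dg|+|D^2g|\big)(\xi)+C\operatorname{osc}_{B(\xi,\delta)}D^2g.\tag{6}$$

The next two lemmas are proved in the Appendix.

**Lemma 5.1.** *If $g$ is bounded and $(\mathcal Lg)^-$ is $\nu$-integrable, then $\mathcal Lg$ is $\nu$-integrable and $\nu(\mathcal Lg)=0$.*

**Lemma 5.2.** *The following hold uniformly in the center $y$.*

*(a) For each $\eta\in(0,1]$ there are $\delta(\eta)\in(0,\eta]$ and $c(\eta)>0$ such that, if $\delta\le\delta(\eta)$ and $|z|\le1$, then*
$$\tilde\nu(B(z,\eta))\ge c(\eta)\,\tilde\nu(B(0,10)).$$

*(b) If $\delta\le1$ and $|z|\le2$, then*
$$\tilde\nu(B(z,\delta))\le C\delta^d\,\tilde\nu(B(0,10)).$$

All the positive results rest on the following inequality. Its point is that the size of $u$ enters only outside $B(0,R)$, where $R$ is ours to choose. Put
$$f^*(x)=\operatorname*{ess\,sup}_{B(x,1)}\big(|f|+|Df|\big),\qquad u^*(x)=\operatorname{osc}_{B(x,1)}u.$$

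**Proposition 5.3.** *Let $f$ be Lipschitz with compact support, and let $u\in\mathcal C^2$ be a bounded solution of $\mathcal Au=-f$. For every $R\ge1$,*
$$|\nu(f)|\le C\varepsilon\Big\{R^{2d+1}\nu(|f|)+\nu\big(\langle x\rangle f^*\big)+\nu\big(\langle x\rangle^3u^*;|x|>R\big)\Big\},$$
*where $C$ depends only on $d$ and $K$.*

*Proof.* Put $G=\langle x\rangle f^*+\langle x\rangle^3u^*\mathbb 1_{\{|x|>R\}}$ and $T=\nu(G)$. We may assume that $T<\infty$. We may also assume that $\varepsilon R^{2d+1}\le c_1$, for a small $c_1$ chosen below, since otherwise the bound follows from $|\nu(f)|\le\nu(|f|)$.

Choose a maximal family of points $y_i$ for which the balls $B(y_i,r_i/4)$ are disjoint, where $r_i=r(y_i)$. The balls $B_i=B(y_i,r_i)$ cover $\mathbb R^d$, and the balls $10B_i$ have bounded overlap. Write $j\sim i$ if $B_j$ meets $4B_i$. In that case $r_j/r_i\in[0.9,1.1]$ and $B_i\subset10B_j$. Each index is related, in either direction, to a bounded number of others.

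Write $H_i=H(y_i)$, $\delta_i=\varepsilon/r_i$, $\nu_i=\nu(B_i)$ and $\omega_i=\operatorname{osc}_{B_i}u$. Let $f_i$ be the essential supremum of $|f|+|Df|$ on $4B_i$. The set $\mathcal I=\{i:|y_i|\le R+1\}$ has at most $CR^{2d}$ elements, so
$$\sum_{i\in\mathcal I}r_i^{-1}\le CR^{2d+1}.\tag{7}$$
For $i\in\mathcal I$ we have $\delta_i\le300c_1$. Lemma 5.2(a) with $\eta=1$ therefore gives $\nu(10B_i)\le C\nu_i$ for these $i$.

If $x\in10B_i$, then $4B_i\subset B(x,1)$. If moreover $i\notin\mathcal I$, then $|x|>R$. By bounded overlap,
$$\sum_{i\notin\mathcal I}r_i^{-3}H_i\,\nu(10B_i)+\sum_{i\in\mathcal I}r_i^{-1}f_i\nu_i\le CT.\tag{8}$$
We will estimate the two quantities
$$N=\nu(|\mathcal Lu-\mathcal Au|),\qquad S=\sum_{i\in\mathcal I}r_i^{-3}H_i\nu_i<\infty.$$

*Step 1: $N\le C\varepsilon(S+T)$.* Suppose first that $\delta=\delta_i\le1$, and use the local coordinate at $y_i$. Let $p=2d$. For $|\xi|<1$, Morrey's inequality gives
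$$\operatorname{osc}_{B(\xi,\delta)}D^2\tilde u\le C\delta\Big(\delta^{-d}\int_{B(\xi,\delta)}|D^3\tilde u|^p\Big)^{1/p}.$$
Integrate this with respect to $\tilde\nu$. Hölder's inequality and Fubini's theorem give
$$\int_{B(0,1)}\operatorname{osc}_{B(\xi,\delta)}D^2\tilde u\;\tilde\nu(d\xi)\le C\delta\,\nu_i^{1-1/p}\Big(\int_{B(0,2)}|D^3\tilde u(z)|^p\,\delta^{-d}\tilde\nu(B(z,\delta))\,dz\Big)^{1/p}.$$
By Lemmas 4.2 and 5.2(b), the right-hand side is at most $C\delta H_i\nu(10B_i)$. Using (6) and undoing the scaling, we get
$$\nu(|\mathcal Lu-\mathcal Au|;B_i)\le C\varepsilon r_i^{-3}H_i\,\nu(10B_i).$$

Suppose next that $\delta_i>1$. Then $i\notin\mathcal I$, and $\varepsilon\langle x\rangle\ge1/200$ on $B_i$. For a state $x\in B_i$, use (4) and apply Lemma 4.2 at the points of $B(x,\varepsilon)$. This gives
$$|\mathcal Lu-\mathcal Au|(x)\le\varepsilon\langle x\rangle^2|Du(x)|+C(1+\varepsilon\langle x\rangle)\sup_{B(x,\varepsilon)}|D^2u|\le C\varepsilon G(x).$$
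Summing over $i$ and using (8) proves the claim.

In particular $\mathcal Lu$ is integrable, and $\nu(\mathcal Lu)=0$ by Lemma 5.1. Therefore
$$|\nu(f)|\le N,\qquad\nu(|\mathcal Lu|)\le\nu(|f|)+N.\tag{9}$$

*Step 2: the local estimate.* Let $0<\eta\le1/4$ and assume $300c_1\le\delta(\eta)$. We claim that, for $i\in\mathcal I$,
$$\nu_i\omega_i\le C\eta\,\nu_iH_i+C(\eta)\,r_i^2\,\nu(|\mathcal Lu|),\tag{10}$$
where the first constant does not depend on $\eta$.

Let $[t_0,t_1]$ be the closure of $u(4B_i)$. Take a convex $\Psi\in\mathcal C^1(\mathbb R)$ with $\Psi''=\mathbb 1_{[t_0,t_1]}$ and $|\Psi'|\le(t_1-t_0)/2\le H_i/2$. By convexity,
$$\mathcal L\Psi(u)-\Psi'(u)\mathcal Lu\ge0$$
at every state. At a state $x\in2B_i$ all jumps stay in $4B_i$, so this difference equals $\frac12\sum_yq(x,y)(u(y)-u(x))^2$. Lemma 5.1 applies to $\Psi(u)$ and yields
$$\sum_{x\in2B_i}\nu(\{x\})\sum_yq(x,y)\big(u(y)-u(x)\big)^2\le H_i\,\nu(|\mathcal Lu|).\tag{11}$$

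Pass to the local coordinate. Let $\gamma$ be the maximum of $|D\tilde u|$ on $\overline B(0,1)$, attained at $z$. If $\xi\in B(z,\eta)$ and $|\zeta|\le\delta_i\le\eta$, Lemma 4.2 gives
$$|\tilde u(\xi+\zeta)-\tilde u(\xi)-\zeta\cdot D\tilde u(z)|\le C\eta H_i|\zeta|.$$
Since $I\le\bar a\le3I$ here, the inner sum in (11) is at least $r_i^{-2}(\frac12\gamma^2-C\eta^2H_i^2)$ at every state with $\xi\in B(z,\eta)$. These states have mass at least $c(\eta)\nu_i$, by Lemma 5.2(a). Hence
$$(\nu_i\gamma)^2\le C\eta^2(\nu_iH_i)^2+C(\eta)\,(\nu_iH_i)\,r_i^2\nu(|\mathcal Lu|).$$
Take square roots and apply the arithmetic–geometric mean inequality to the last term. Since $\omega_i\le2\gamma$, this proves (10).

*Step 3: absorption.* The ball $4B_i$ is connected and is covered by the $B_j$ with $j\sim i$. Thus
$$H_i\le\sum_{j\sim i}\omega_j+r_i^2f_i.$$
For $j\sim i$ we also have $\nu_i\le\nu(10B_j)$. Together with (8), this gives
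$$S\le C\sum_{j\in\mathcal I}r_j^{-3}\nu_j\omega_j+CT.$$
Inserting (10) and (7),
$$S\le C\eta S+C(\eta)R^{2d+1}\nu(|\mathcal Lu|)+CT.$$
Fix $\eta$ so that the first term is at most $S/2$. Step 1 and (9) now give
$$N\le C\varepsilon R^{2d+1}\big(\nu(|f|)+N\big)+C\varepsilon T.$$
Since $N<\infty$, we can absorb the term containing $N$ by taking $c_1$ small. As $|\nu(f)|\le N$, the proof is complete. ∎

Fix a smooth, radial, radially nonincreasing $\theta$ that equals 1 on $B(0,1)$ and is supported in $B(0,2)$. Put $\chi_0=\theta$, and $\chi_k(x)=\theta(2^{-k}x)-\theta(2^{1-k}x)$ for $k\ge1$. Mollifying $W$ gives a smooth $W_0\in\mathcal F_W$ with $W_0\ge cW$.

*Proof of Theorem 3.1.* For $n$ in a bounded range, (2) holds after increasing $C$, because $W$ is locally bounded. We therefore take $n$ large.

By (1), a fixed ball has $\nu$-mass at least $1/2$. Applying Lemma 5.2(a) along finitely many chains of balls gives $\nu(\theta)\ge c$. Define
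$$\pi'=\frac{\nu(\theta)}{\pi(\theta)}\,\pi,\qquad w_k=\nu\big(W;|x|\ge2^{k-1}-1\big),\qquad p_k=\pi'(W\chi_k)<\infty.$$

For $f\in\mathcal F_W$ let
$$g_k=\chi_kf-\frac{\pi'(\chi_kf)}{\nu(\theta)}\,\theta.$$
This function is supported in $B(0,2^{k+1})$, and
$$\pi(g_k)=0,\qquad\nu(g_k)=\nu(\chi_kf)-\pi'(\chi_kf),\qquad\nu(g_k^*)\le C(w_k+p_k).$$
A weight grows at most exponentially. So Lemma 4.1(a) provides a solution $u_k$ of $\mathcal Au_k=-g_k$ with $\operatorname{osc}u_k\le e^{C4^k}(1+p_k)$.

By (1) and (T), $\nu(\langle x\rangle^3;|x|>R)\le Ce^{-\varphi(R)/2}$. Define $R_k$ by
$$\varphi(R_k)=\Lambda4^k.$$
For a large constant $\Lambda$ we have $R_k\ge2^k$ and
$$\nu\big(\langle x\rangle^3u_k^*;|x|>R_k\big)\le C4^{-k}(1+p_k).$$
With $m=2d+1$, Proposition 5.3 gives
$$|\nu(\chi_kf)-\pi'(\chi_kf)|\le C\varepsilon\big\{R_k^m(w_k+p_k)+4^{-k}(1+p_k)\big\}.\tag{12}$$

Take $f=W_0$ in (12). If $\varepsilon R_k^m\le c_2$ for a small constant $c_2$, the terms containing $p_k$ can be absorbed, and we get $p_k\le C(w_k+\varepsilon4^{-k})$. Let $k_n$ be the largest $k$ with $\varepsilon R_k^m\le c_2$. Substituting back into (12), we obtain for all $f\in\mathcal F_W$ and $k\le k_n$
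$$|\nu(\chi_kf)-\pi'(\chi_kf)|\le C\varepsilon\big(R_k^mw_k+4^{-k}\big).\tag{13}$$

We now sum over $k$. By (T) and concavity,
$$\log R_k=o\big(\varphi(\sqrt\Lambda\,2^k)\big)=o\big(\varphi(2^{k-2})\big).$$
By (1), $w_k\le Ce^{-\varphi(2^{k-2})}$ for $k\ge2$. Since $\varphi(2^k)/k\to\infty$, it follows that
$$\sum_kR_k^mw_k\le C.\tag{14}$$

Let $\chi=\sum_{k\le k_n}\chi_k$, which equals 1 on $B(0,2^{k_n})$. By the maximality of $k_n$ and (14),
$$\nu\big(W(1-\chi)\big)\le w_{k_n+1}\le c_2^{-1}\varepsilon R_{k_n+1}^mw_{k_n+1}\le C\varepsilon.$$
Summing (13) therefore gives $|\pi'(\chi f)-\nu(f)|\le C\varepsilon$. The choice $f=1$ gives $|\pi'(\chi)-1|\le C\varepsilon$. Hence
$$\pi(\chi f)=\pi(\chi)\,\frac{\pi'(\chi f)}{\pi'(\chi)}=\pi(\chi)\big(\nu(f)+\mathcal O(\varepsilon)\big),$$
and so
$$|\pi(f)-\nu(f)|\le C\varepsilon+C\pi\big(W;|x|>2^{k_n}\big).$$

Maximality also gives $R_{k_n+1}\ge cn^{1/(2m)}$, so that $4^{k_n}\ge c\,\varphi(n^{1/(4d+2)})$. This proves (2). Finally, if $\pi^n$ satisfies (1), the last term of (2) is at most $Ce^{-\varphi(\rho_n)}$. By (T), $\varphi(\rho_n)/\log n\to\infty$, so this term is $\mathcal O(1/\sqrt n)$. ∎

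*Proof of Theorem 3.2.* Repeat the preceding proof with $m=3$ and $R_k=2^{k+2}$. By Lemma 4.1(b), $u_k^*$ vanishes for $|x|>R_k$, so (12) still holds. The bound (14) follows from
$$\sum_k8^kw_k\le C\nu(\langle x\rangle^3W).$$
Now $2^{k_n}\ge cn^{1/6}$, which gives (2). Lastly, $\pi^n(W;|x|>cn^{1/6})\le Cn^{-1/2}\pi^n(\langle x\rangle^3W)$. ∎

*Proof of Corollary 3.3.* The $\nu^n$ are tight; let $\pi$ be a weak limit point. For $g\in\mathcal C_c^\infty$, we have $\mathcal L^ng-\mathcal Ag\to0$ uniformly on $E^n$. Lemma 5.1 then gives $\pi(\mathcal Ag)=0$ for all such $g$. By Echeverría's theorem [9, Theorem 4.9.17], this identity implies that $\pi$ is stationary. By Fatou's lemma, applied with the continuous function $W_0$ in place of $W$, the measure $\pi$ inherits the moment bound. Apply Theorem 3.1 or 3.2. ∎

*Proof of Theorem 3.4.* By (3), $\pi$ exists and $\pi(W)\le K_0$ [17, Section 4]. Assume that $\nu(\langle x\rangle^3V)<\infty$, and let $f\in\mathcal F_W$. Put
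$$f_k(x)=\theta(x/k)\big(f(x)-\pi(f)\big)-c_k\theta(x),$$
with $c_k$ chosen so that $\pi(f_k)=0$. Then $c_k\to0$, so $f_k/C\in\mathcal F_W$ for large $k$. By Lemma 4.1(c), the corresponding solution satisfies $u_k^*\le CV$. Proposition 5.3 with $R=1$ gives $|\nu(f_k)|\le C\varepsilon\nu(\langle x\rangle^3V)$. Let $k\to\infty$ and use dominated convergence. ∎

## 6. Two applications

In the first application an existing tail bound is converted into a rate. In the second, no usable Lyapunov function exists.

### 6.1. A many-server queue with priorities

There are $d$ classes and $\lceil n+\beta\sqrt n\rceil$ servers, where $\beta>0$. Class $i$ has Poisson arrivals at rate $n\lambda_i>0$, exponential service at rate $\mu_i$, and abandonment at rate $\gamma_i\ge0$. We assume $\sum_i\lambda_i/\mu_i=1$. Lower indices have preemptive priority. Let $X_i^n$ be the number of class-$i$ customers, centered at $n\lambda_i/\mu_i$.

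If $Q_i$ is the number of class-$i$ customers waiting, then
$$\widehat F_i^n(x)=-\mu_ix_i+(\mu_i-\gamma_i)Q_i/\sqrt n.$$
We always have $Q_i\le C\sqrt n\langle x\rangle$. Unless $|x|\ge c\sqrt n$, only class $d$ waits. Assumption 2.1 therefore holds with $\Sigma=\operatorname{diag}(2\lambda_i)$ and
$$b_i(x)=-\mu_ix_i+\mathbb 1_{\{i=d\}}(\mu_d-\gamma_d)\Big(\sum_jx_j-\beta\Big)^+.$$

Gamarnik and Stolyar [12, Theorem 1] prove that these chains are positive recurrent and that $\limsup_n\nu^n(e^{c|x|})<\infty$ for some $c>0$. Corollary 3.3 gives $d_W(\nu^n,\pi)=\mathcal O(1/\sqrt n)$ for every weight of polynomial growth. Lyapunov functions for this model were later constructed in [1], but the argument does not need them.

### 6.2. A metastable chain

Let $\vartheta\ge0$ be smooth and supported in $(1,2)$, with maximum 1. The function
$$U(s)=\sqrt{1+s^2}+\sum_{k\ge1}16^k\vartheta(4^{-k}s)$$
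has a bounded second derivative. Let $v$ be a bounded Lipschitz function on $\mathbb R^2$, and put $\varepsilon=1/\sqrt n$. Consider the chain on $\varepsilon\mathbb Z^2$ with transitions
$$x_1\to x_1\pm\varepsilon\ \text{ at rate }\ \varepsilon^{-2}\min\{1,e^{U(x_1)-U(x_1\pm\varepsilon)}\},$$
$$x_2\to x_2\pm\varepsilon\ \text{ at rate }\ \varepsilon^{-2}+\varepsilon^{-1}(v(x)-x_2)^\pm.$$

The first coordinate is a reversible chain with stationary law proportional to $e^{-U}$. The second satisfies $\mathcal L^n\cosh x_2\le-\cosh x_2+C$. Hence the chain is positive recurrent and $\sup_n\nu^n(e^{|x|/3})<\infty$. Taylor's formula verifies the rest of Assumption 2.1, with $\Sigma=2I$ and $b=(-U'(x_1),v(x)-x_2)$. Corollary 3.3 gives the rate $1/\sqrt n$.

On the other hand, the mean time for the first coordinate of the diffusion to descend from $s$ to a fixed level $s_0$ is
$$\int_{s_0}^se^{U(t)}\int_t^\infty e^{-U(t')}\,dt'\,dt.$$
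For large $k$ and $s\ge2\cdot4^k$, this is at least $\exp(16^k/2-C4^k)$, while $\pi(x_1\ge2\cdot4^k)\ge\exp(-C4^k)$. Any $V\ge0$ with $\mathcal AV\le-1$ outside a compact set dominates such a mean hitting time. So no such $V$ is even $\pi$-integrable.

## 7. Proof of Theorem 3.5

We first compute the error to first order for a fixed diffusion. We then construct diffusions for which the first-order coefficient is large.

Let $b$ be smooth, with bounded derivatives of every positive order, and suppose that $b(0)=0$ and $z\cdot b(z)\le-|z|^2+C$. Let $\pi$ be the stationary distribution for $\mathcal A=\Delta+b\cdot D$. Let $h$ be smooth and bounded, with $|h(z)|\le|z|$. For $\kappa\in\{0,1\}$ and small $\varepsilon=1/\sqrt n$, consider the chain on $\varepsilon\mathbb Z^d$ with transitions
$$z\to z\pm\varepsilon e_i\ \text{ at rate }\ \varepsilon^{-2}\big(1+\kappa\varepsilon h(z)\mathbb 1_{\{i=1\}}\big)+\varepsilon^{-1}b_i(z)^\pm.\tag{15}$$
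Its drift is exactly $b$. Moreover, $\bar a^n(0)=2I$ and $|\bar a^n(z)-2I|\le K\varepsilon|z|$, where $K$ depends only on $d$ and on the Lipschitz constant of $b$.

**Lemma 7.1.** *For large $n$, the chains (15) are nonexplosive and positive recurrent. They satisfy $\nu^n(g)\to\pi(g)$ for every continuous $g$ of at most exponential growth. If $f\in\mathcal C_c^\infty$, $\pi(f)=0$, and $u$ is given by Lemma 4.1, then for at least one value of $\kappa$,*
$$\lim_{n\to\infty}\sqrt n\,|\nu^n(f)|\ge\tfrac12|\pi(h\,\partial_{11}u)|.$$

*Proof.* Fix $\Lambda>0$ and let $V=\exp(\Lambda\sqrt{1+|z|^2})$. We have
$$\mathcal AV\le(C-\Lambda|z|)V,\qquad|\mathcal L^nV-\mathcal AV|\le C\varepsilon\langle z\rangle V.$$
So $\mathcal L^nV\le-V+C$ for large $n$. This gives nonexplosion, positive recurrence and $\limsup_n\nu^n(V)<\infty$. Weak convergence to $\pi$ follows as in the proof of Corollary 3.3. It extends to the stated $g$ because $\Lambda$ is arbitrary.

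By interior Schauder estimates on the balls $B(y,r(y))$, every derivative of $u$ grows at most polynomially. Taylor's formula gives
$$\mathcal L^nu-\mathcal Au=\varepsilon\Big(\kappa h\,\partial_{11}u+\tfrac12\sum_i|b_i|\,\partial_{ii}u\Big)+\mathcal O\big(\varepsilon^2\langle z\rangle^C\big).$$
Since $\nu^n(f)=\nu^n(\mathcal L^nu-\mathcal Au)$, the quantity $\sqrt n\,\nu^n(f)$ converges. Its limits for the two values of $\kappa$ differ by $\pi(h\,\partial_{11}u)$. ∎

It now suffices to construct a sequence of triples $(b_k,h_k,f_k)$ as above such that:

- the Lipschitz constants of $b_k$, the bounded Lipschitz norms of $f_k$, and the moments $\pi_k(M)$ are bounded in $k$;
- $|\pi_k(h_k\partial_{11}u_k)|\to\infty$.

To see this, use the $k$th chain, with the value of $\kappa$ given by Lemma 7.1, for $n_k\le n<n_{k+1}$. If $n_k$ increases fast enough, Assumption 2.1 holds and $\nu^n(M)$ stays bounded. At the same time, the functionals $\sqrt n(\nu^n-\pi^n)$ have unbounded norms on the Banach space of bounded Lipschitz functions. The uniform boundedness principle then supplies a single $f$.

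Below, constants do not depend on the large parameters $\rho$ and $L$. We fix a smooth nondecreasing $\sigma$ that equals 0 on $(-\infty,0]$ and 1 on $[1,\infty)$. We also fix a smooth $\beta:[0,\infty)\to[0,1]$ that equals 1 on $[0,\frac14]$ and 0 on $[\frac12,\infty)$.

### 7.1. One dimension

Take a smooth $Q$ that equals $t^2$ for $t\le\frac12$, equals $(t-4)^2$ for $t\ge\frac72$, and is at least $\frac14$ in between. For large $\rho$ put
$$U(x)=\rho^2Q(x/\rho)+s\,\sigma(x/\rho-1)\log\rho,\qquad b=-U'.$$
Then $U''$ is bounded uniformly in $\rho$. The stationary density $p\propto e^{-U}$ has a well at $0$ and a second well at $4\rho$, whose mass is of order $\rho^{-s}$. Thus $\pi(\langle x\rangle^s)\le C$.

Let $f_0=\beta(|x|)$, $f_1=\beta(|x-4\rho|)$ and $f=f_1-\pi(f_1)f_0/\pi(f_0)$. We have $(pu')'=-fp$, and $u$ is constant far to the left. So on $[1,4\rho-1]$,
$$pu'=\pi(f_1),\qquad u''=U'u'.$$
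Take $h(x)=\rho h_0(x/\rho)$, where $h_0$ is smooth, nonzero, supported in $[\frac14,\frac12]$, and satisfies $0\le h_0\le\frac14$. Then
$$\pi(hu'')=\pi(f_1)\int2x\,h(x)\,dx\ge c\rho^{3-s}\to\infty.$$
This proves case (b).

### 7.2. Higher dimensions

The model has two wells at distance $4\rho$. A ridge separates them, and they communicate through a detour of length of order $L\gg\rho$. A perturbation of size $\varepsilon$ accumulates along the detour and changes the mass of the second well by a relative amount of order $\varepsilon L$.

*The potential.* Write $z=(x,w)\in\mathbb R\times\mathbb R^j$, where $j=1$ if $d=2$ and $j=2$ if $d\ge3$. For $d>3$, append independent one-dimensional chains (15) with $b(z)=-z$ and $h=0$. By Lemma 7.1 and the subadditivity of $\varphi$, these do not affect the conclusion.

Let $\psi=\lambda\varphi$. For large $L$ put
$$\rho^2=50\big(\psi(L)+\log L\big),\qquad\mu=\psi(4\rho)+(j-1)\log\rho.$$
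Then $\rho=o(L)$ and $0\le\mu\le\rho^2$. By subadditivity,
$$\psi(4\rho)\le\lambda\lceil29\sqrt\lambda\rceil\,\varphi\big(\sqrt{\varphi(L)}\big)+\mathcal O\big(\sqrt{\log L}\big).$$
We take $\lambda$ such that $\lambda\lceil29\sqrt\lambda\rceil A<\frac12$. Then
$$\psi(4\rho)\le\tfrac12\log L\tag{16}$$
along a sequence $L\to\infty$, to which we restrict.

Fix smooth functions $Q_1,Q_2$ on $[0,\infty)$ and $J$ on $\mathbb R$ as follows.

- $Q_1$ is nondecreasing, equals $t^2$ on $[0,\frac12]$, and equals 1 on $[1,\infty)$.
- $Q_2$ equals $t^2$ on $[0,\frac12]$ and $(t-4)^2$ on $[\frac72,\frac92]$, and is at least $\frac14$ elsewhere. It is at least 10 on $[1,3]$ and is constant on $[5,\infty)$.
- $J$ is convex, vanishes on $(-\infty,0]$, and has $J''=2$ on $[1,\infty)$. Thus $J(t)\ge((t-1)^+)^2$.

With $t=|w|/\rho$, define
$$\begin{aligned}U(z)={}&\rho^2\Big[Q_1\Big(\frac{|x|}\rho\Big)+J\Big(\frac{|x|-4L}\rho\Big)+J(t-5)+\Big(1-\sigma\Big(\frac{x-3L}\rho\Big)\Big)Q_2(t)\Big]\\&+\sigma(t-1)(\mu+\cos x)+\big(1-\sigma(t-1)\big)\frac{x^2}{1+x^2}.\end{aligned}$$
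Its Hessian is bounded uniformly in $L$.

If $j=1$, let $b=-DU$. If $j=2$, let $b=-DU+(0,w^\perp)$, where $w^\perp$ is $w$ rotated by a right angle. The rotation preserves $U$, so in both cases the stationary density is $p=e^{-U}/Z$. We have $b(0)=0$, and $DU-2z$ is bounded for each $L$. Lemma 7.1 therefore applies. If $j=2$, a zero of $b$ must have $w=0$. On that axis $\partial_xU$ has the sign of $x$, so the origin is the only zero.

*The moment bound.* Split the space into three regions.

1. If $|x|,|w|\le\rho/2$, then $|z|^2\le U\le|z|^2+1$.
2. If $|x|\le\rho/2$ and $||w|-4\rho|\le\rho/2$, then $U=x^2+(|w|-4\rho)^2+\mu+\cos x$.
3. Elsewhere, $U\ge\rho^2/4-1+((|x|-5L)^+)^2+((|w|-6\rho)^+)^2$.

Use the subadditivity of $\psi$ and the bound $\psi(r)\le C(1+r)$. The integrals of $e^{\psi(|z|)-U}$ over the three regions are at most
$$C,\qquad C\rho^{j-1}e^{\psi(4\rho)-\mu},\qquad CL\rho^2e^{11\psi(L)-\rho^2/4}.$$
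All three are bounded. Hence $c\le Z\le C$ and $\pi(M)\le C$.

*The test function and the perturbation.* Put
$$f_0=\beta(|z|),\qquad f_1=\beta\Big(\sqrt{x^2+(|w|-4\rho)^2}\Big),\qquad f=f_1-\frac{\pi(f_1)}{\pi(f_0)}f_0.$$
The bounded Lipschitz norm of $f$ is at most $C$. By (16),
$$\pi(f_1)\ge c\,e^{-\psi(4\rho)}\ge cL^{-1/2}.$$

Let $h_0(x)$ be $\sin x$ times a smooth cutoff that has values in $[0,1]$, is supported in $(L,2L)$, and equals 1 on $[L+1,2L-1]$. Put
$$h=h_0(x)\,\sigma(t-2),\qquad G(x)=\int_x^\infty\big(h_0'(y)+h_0(y)\sin y\big)\,dy,\qquad g=G(x)\,\sigma(t-2).$$
Then $|G|\le CL$, $G=0$ for $x\ge2L$, and $G=G(0)\ge L/4$ for $x\le L$.

On the support of $h$ we have $\partial_xU=-\sin x$, so $\partial_x(hp)=-p\,\partial_xg$. We now integrate by parts. This is justified because $p$ has Gaussian decay and the derivatives of $u$ grow polynomially. The rotation contributes nothing, since it preserves both $p$ and $g$. We find
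$$\pi(h\,\partial_{xx}u)=\pi(\partial_xu\,\partial_xg)=\pi(fg)-\pi(D_wu\cdot D_wg).\tag{17}$$
The first term on the right is
$$\pi(fg)=G(0)\pi(f_1)\ge c\sqrt L.$$
It remains to show that the second is negligible.

*The contribution of the ridge.* The function $D_wg$ is bounded by $CL$. It is supported in $\{x\le2L,\ 2\le t\le3\}$, a set of $\pi$-measure at most $CL\rho^2e^{-10\rho^2}$. We also need a bound on the energy
$$\mathcal E=\pi(|Du|^2)=\pi(fu).$$

Put $x_*=3L+2\rho$, and let $\Gamma$ be the union of the three sets
$$\{0\le x\le x_*,\ w=0\},\qquad\{x=x_*,\ |w|\le4\rho\},\qquad\{0\le x\le x_*,\ |w|=4\rho\}.$$
Within distance 1 of $\Gamma$ we have $U\le\rho^2+\mu+3\le2\rho^2+3$. So, for $z\in\Gamma$,
$$\int_{B(z,1)}|Du|\le Ce^{\rho^2}\sqrt{\mathcal E}.$$

Let $\bar u(z)$ be the average of $u$ over $B(z,1)$. The last display bounds $|D\bar u|$ on $\Gamma$. Every point of $\Gamma$ is joined to the origin by a path in $\Gamma$ of length at most $CL$. Hence $|\bar u(z)-\bar u(0)|\le CLe^{\rho^2}\sqrt{\mathcal E}$ on $\Gamma$.

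The support of $f$ is covered by $C\rho$ unit balls centered on $\Gamma$, and $|fp|\le C$. Applying Poincaré's inequality on each ball and using $\pi(f)=0$, we get
$$\mathcal E=\pi\big(f(u-\bar u(0))\big)\le C\rho Le^{\rho^2}\sqrt{\mathcal E}.$$
By the Cauchy–Schwarz inequality,
$$|\pi(D_wu\cdot D_wg)|\le CL\,\big(L\rho^2e^{-10\rho^2}\big)^{1/2}\rho Le^{\rho^2}=CL^{5/2}\rho^2e^{-4\rho^2}.$$
This tends to 0, because $\rho^2\ge50\log L$. Thus (17) tends to infinity, which proves case (a). ∎

## 8. Concluding remarks

For chains with Lipschitz drift and bounded jumps, the rate $1/\sqrt n$ is a consequence of the tails of the stationary distributions. The speed of mixing plays no role. Theorems 3.1, 3.2 and 3.5 determine how light the tails must be. Several questions remain.

*Fixed diffusions.* The drifts in Theorem 3.5 depend on $n$, as the framework of [15] allows. For $d\le2$ they also have several zeros. We have not shown that the same thresholds are sharp when the drift is independent of $n$, or when $d\le2$ and its zero is unique.

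*Constants.* Our constants depend on $d$, $K$, $W$, $\varphi$ and the moment bound, and we have not tried to make them useful numerically.

*Reflection and degeneracy.* We use interior estimates for a nondegenerate diffusion. Reflected models and models with state-space collapse are therefore not covered. Inequality (11) itself uses only stationarity and may be useful in those settings.

## Appendix

*Proof of Lemma 5.1.* Take finite sets increasing to the state space, and let $\tau_k$ be their exit times. By nonexplosion, $\tau_k\to\infty$. Start the chain from $\nu$. Dynkin's formula gives
$$\mathbb E\int_0^{1\wedge\tau_k}(\mathcal Lg)^+(\widehat X(t))\,dt=\mathbb E\int_0^{1\wedge\tau_k}(\mathcal Lg)^-(\widehat X(t))\,dt+\mathbb E\big[g(\widehat X(1\wedge\tau_k))-g(\widehat X(0))\big].$$
Let $k\to\infty$. By monotone and bounded convergence and stationarity, $\nu((\mathcal Lg)^+)=\nu((\mathcal Lg)^-)$. ∎

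*Proof of Lemma 5.2.* (a) Let $g(\xi)=e^{-\Lambda|\xi-z|^2}-e^{-144\Lambda}$, which is positive exactly on $B(z,12)$. We have
$$\tilde{\mathcal A}g=e^{-\Lambda|\xi-z|^2}\big(4\Lambda^2|\xi-z|^2-2d\Lambda-2\Lambda\,\tilde b\cdot(\xi-z)\big).$$
For $\Lambda=\Lambda(\eta)$ large, this is bounded below by a positive constant on $\eta\le|\xi-z|\le12$. By (6), for $\delta$ small enough, there are $c',C'>0$ depending on $\eta$ such that $\tilde{\mathcal L}g\ge c'$ on this annulus and $\tilde{\mathcal L}g\ge-C'$ on $B(z,\eta)$.

Since $\tilde{\mathcal L}(g^+)\ge\mathbb 1_{\{g>0\}}\tilde{\mathcal L}g$, Lemma 5.1 applied to $g^+$ gives
$$c'\,\tilde\nu\big(B(z,12)\setminus B(z,\eta)\big)\le C'\,\tilde\nu(B(z,\eta)).$$
The claim follows because $B(0,10)\subset B(z,12)$.

(b) Let $\Phi$ be a smooth radial probability density that is supported in $B(0,1)$ and is positive on $\overline B(0,\frac12)$. Put
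$$\Phi_s(\xi)=s^{-d}\Phi\big((\xi-z)/s\big),\qquad M_s=\tilde\nu(\Phi_s).$$
The function $\Phi-2^{-d}\Phi(\cdot/2)$ is radial and has integral zero. Solving the radial Laplace equation shows that it equals $\Delta\Theta$ for a smooth $\Theta$ supported in $B(0,2)$. Thus $\Theta_s(\xi)=s^{2-d}\Theta((\xi-z)/s)$ satisfies $\Delta\Theta_s=\Phi_s-\Phi_{2s}$.

For $\delta\le s\le1$, the bound (6) and the boundedness of $\tilde b$ give
$$|\tilde{\mathcal L}\Theta_s-\Delta\Theta_s|\le C(s+\delta/s)\,s^{-d}\mathbb 1_{B(z,3s)}\le C(s+\delta/s)\,\Phi_{8s}.$$
By Lemma 5.1, $\tilde\nu(\tilde{\mathcal L}\Theta_s)=0$. Hence
$$M_s\le M_{2s}+C(s+\delta/s)M_{8s}.$$

Let $s_i=2^i\delta$ for $i\ge1$, and put $\overline M_i=\max\{M_{s_l}:l\ge i,\ s_l\le8\}$. If $s_i>1$, then $\overline M_i\le C\tilde\nu(B(0,10))$. If $s_i\le1$, then
$$\overline M_i\le\big(1+C(s_i+\delta/s_i)\big)\overline M_{i+1}.$$
Since $\sum_{s_i\le1}(s_i+\delta/s_i)\le3$, the product of these factors is bounded. So $M_{2\delta}\le C\tilde\nu(B(0,10))$. Finally, $\tilde\nu(B(z,\delta))\le C\delta^dM_{2\delta}$. ∎
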